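\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Work-Efficient Parallel Offline Dynamic $c$-Edge/Vertex Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Peng, Sandlund and Sleator process $t$ edge updates and $2$- or $3$-connectivity queries, all given in advance, in $O(t\log n)$ sequential time. We show that $O(t\log n)$ expected work suffices for $c$-edge and $c$-vertex connectivity for every fixed $c$, and that this work can be done in polylogarithmic depth. The main step is a construction of vertex sparsifiers for $c$-connectivity with linear work and polylogarithmic depth. It also tests whether a static graph is $c$-connected within the same bounds. On a word RAM with words of sufficiently large polylogarithmic length, our algorithm takes only $O(t)$ expected time, which is below the lower bound for the online problem.
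\end{abstract}

\section{Introduction}

A dynamic connectivity problem presents a graph through a sequence of edge insertions and deletions, interleaved with queries about pairs of vertices. We write $\lambda(u,v)$ for the largest number of edge-disjoint $u$--$v$ paths and $\kappa(u,v)$ for the largest number of internally vertex-disjoint ones. A $c$-connectivity query asks for one of these numbers, capped at $c$.

In the \emph{offline} setting the whole sequence is part of the input. Building on Eppstein's algorithm for minimum spanning trees~\cite{Epp}, Peng, Sandlund and Sleator~\cite{PSS} solved the offline problem for $c\le 3$ in $O(\log n)$ time per operation. They divide the sequence in half, and in each half replace the edges that do not change by a small equivalent graph. Their equivalents come from block trees, cacti and SPQR trees.

Larger values of $c$ have been studied since. For fixed $c$, Chalermsook et al.~\cite{Cha} handle offline $c$-edge connectivity in polylogarithmic time per operation, and Jin and Sun~\cite{JS} handle it online in $n^{o(1)}$ time. Saranurak and Yingchareonthawornchai~\cite{SY} construct linear-size sparsifiers for vertex cuts in almost-linear time. Closest to our work is Korhonen's linear-time algorithm~\cite{Kor} for decomposing a graph along separators of size less than $c$. We expect that it can be used to obtain $O(t\log n)$ \emph{sequential} time for every fixed $c$, so we regard the depth bound below as our main contribution.

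Knowing the sequence in advance ought to allow its operations to be processed simultaneously, and the divide and conquer tree is indeed shallow (see also~\cite{LS}). However, its top nodes are static problems as large as the whole input. To keep the work at $O(t\log n)$, each node must be solved in parallel with \emph{linear} work. Biconnectivity and triconnectivity have classical parallel algorithms~\cite{TV,FRT}. For general fixed $c$, the best result we know, even for testing whether a static graph is $c$-vertex connected, is due to Jiang and Yun~\cite{JY} and has a polylogarithmic overhead in work. The linear-time algorithm of~\cite{Kor} is sequential.

We remove this obstacle by not computing an exact decomposition. We are content to separate an $\eps$ fraction of the edges, provided that no small cut divides any remaining part evenly. Such a partition can be found by alternating contraction, as in Bodlaender~\cite{Bod} and Korhonen~\cite{Kor}, with edge sampling, in the spirit of Karger, Klein and Tarjan~\cite{KKT}. Once the partition is known, the vertices needed in an equivalent graph can be found by searches of constant size. We prove the following.

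\begin{theorem}\label{thm:main}
Fix $c\ge1$. Consider a sequence of $t$ operations on a simple $n$-vertex graph, each of which
\begin{itemize}
\item inserts an edge,
\item deletes an edge, or
\item asks for $\min\{c,\lambda(u,v)\}$ or $\min\{c,\kappa(u,v)\}$ for distinct vertices $u,v$.
\end{itemize}
There is a Las Vegas parallel algorithm that answers all queries with $O(t\log n)$ expected work and, with high probability, $\log^{O(1)}t$ depth. The exponent in the depth does not depend on $c$.
\end{theorem}

The theorem also bears on whether $O(t\log n)$ is optimal. The optimality claim in~\cite{PSS} rests on the cell-probe lower bound of~\cite{PD}. Cell-probe bounds do not carry over to offline algorithms, which can read their input with $O(t)$ probes and then compute for free. In fact, Corollary~\ref{cor:words} solves the offline problem in $O(t)$ expected time when words have sufficiently large polylogarithmic length. For such words, online connectivity needs $\Omega(\log n/\log\log n)$ time per operation~\cite{HF}.

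We do not beat $O(t\log n)$ for words of $\Theta(\log t)$ bits, and we know no matching lower bound in that case. Our algorithm is randomized, its depth exponent is large, and its constant factors have a tower-type dependence on $c$.

We assume that the graph starts empty and that $2\le n\le 2t$. Our model is the CRCW PRAM. We use the following standard operations, each of which takes linear expected work and polylogarithmic expected depth: prefix sums, grouping by key~\cite{GSSB}, rooted spanning forests with preorder numbers~\cite{HZ,TV}, maximal matching and maximal independent set~\cite{BFS}. Constants may depend on $c$, except in the exponents of depth bounds.

Section~\ref{sec:framework} reduces Theorem~\ref{thm:main} to a static problem. Section~\ref{sec:partition} constructs the partitions described above in graphs of bounded degree. Section~\ref{sec:equiv} uses them to build equivalents of arbitrary graphs, and Section~\ref{sec:cons} derives two consequences. Three auxiliary lemmas are proved in Appendix~\ref{sec:omitted}.

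\section{Parallel Offline Framework}\label{sec:framework}

A \emph{labeling} gives each vertex one of the labels $-,0,+$. We call $-$ and $+$ \emph{signs}, and a vertex labeled $0$ a \emph{zero}. An edge or pair of vertices is \emph{crossed} if its ends have opposite signs. A \emph{cut} is a labeling with fewer than $c$ zeros and no crossed edge; it need not use both signs. We write $N(D)$ for the set of vertices outside $D$ with a neighbor in $D$.

By Menger's theorem, if $u$ and $v$ are not adjacent, then $\min\{c,\kappa(u,v)\}$ is the least number of zeros in a cut that crosses the pair $u,v$, or $c$ if there is no such cut. The following is the notion of $c$-vertex equivalence from~\cite{PSS}, stated for labelings.

\begin{definition}
Graphs $G$ and $H$ that both contain a vertex set $W$ are \emph{equivalent on $W$} if, for each labeling of $W$, the least number of zeros in a cut extending it is the same in $G$ and $H$. This number is $\infty$ if no cut extends the labeling.
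\end{definition}

Equivalence is transitive and passes to subsets of $W$. It also survives adding the same edges within $W$ to both graphs, because the labeling of $W$ alone decides whether these edges are crossed. Our static result is the following.

\begin{theorem}\label{thm:static}
Given a graph $G$ with $n$ vertices and $m$ edges, and a nonempty vertex set $W$, we can compute a graph $H$ with $O(|W|)$ vertices and edges that is equivalent to $G$ on $W$. This takes $O(n+m)$ expected work and $\log^{O(1)}(n+m)$ expected depth. Moreover, $V(H)\subseteq V(G)$, and every cut of $H$ extends to a cut of $G$.
\end{theorem}

\begin{lemma}\label{lem:framework}
Theorem~\ref{thm:static} implies Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
We treat the two kinds of query in separate graphs. For $\kappa$, subdivide every edge, so that query vertices are never adjacent. For $\lambda$, replace each vertex by $c$ copies, and replace each edge by a new vertex adjacent to all copies of both its ends. Deleting fewer than $c$ vertices leaves a copy of every original vertex, so only the new vertices are useful in a separator. Hence $\min\{c,\lambda(u,v)\}$ is the capped value of $\kappa$ between the first copies of $u$ and $v$. In either graph, an operation involves $O(1)$ vertices and edges.

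Sort the updates stably by their endpoints, using $O(\log n)$ binary partitions by prefix sums. This pairs each insertion with its deletion in $O(t\log n)$ work. Divide the sequence into blocks of $n^2$ operations, and give each block the edges present at its start. These lists have total size $O(t)$. All blocks are processed in parallel.

For an interval $J$ of a block, let $G_J$ consist of the edges that are present and untouched throughout $J$. Let $W_J$ be the set of vertices involved in the operations of $J$. We compute a graph $H_J$ of size $O(|J|)$ that is equivalent to $G_J$ on $W_J$.

For a whole block we apply Theorem~\ref{thm:static} to $G_J$. If $J'$ is a half of $J$, then $G_{J'}$ is $G_J$ together with $O(|J|)$ edges within $W_J$. We add these edges to $H_J$ and apply Theorem~\ref{thm:static} with the set $W_{J'}$. The two halves are processed in parallel. When $J$ is a single query, $H_J$ has constant size and we answer by exhaustive search.

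There are $O(\log n)$ levels, each with $O(t)$ expected work. Restart any call that exceeds twice the bound on its expected depth. This changes the expected work by a constant factor, and with high probability no call is restarted more than $O(\log t)$ times. \qed
\end{proof}

\section{Unbreakable Partitions of Bounded-Degree Graphs}\label{sec:partition}

Graphs in this section may have parallel edges. We use a form of the unbreakability of Cygan et al.~\cite{CLPPS}.

\begin{definition}
A vertex set $K$ is \emph{$q$-unbreakable} in $G$ if for every cut of $G$ there is a sign $\sigma$ such that at most $q$ vertices of $K$ have a label other than $\sigma$.
\end{definition}

The property passes to subsets of $K$ and to supergraphs of $G$. We call the parts of a vertex partition \emph{classes}, and say that an edge is \emph{separated} if its ends lie in different classes. The goal of this section is the following.

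\begin{lemma}\label{lem:partition}
For all $\Delta$ and $\eps>0$ there is a constant $q$ with the following property. A graph with $n$ vertices, $m$ edges and maximum degree at most $\Delta$ can be partitioned into connected $q$-unbreakable classes, separating at most $\eps m$ edges in expectation. This takes $O(n)$ expected work and $\log^{O(1)}n$ expected depth.
\end{lemma}

Only the number of separated edges and the running time depend on chance. The classes are always unbreakable.

\subsection{Local Operations}

We need to group vertices into clusters and to list small sets with few neighbors. The counting argument for the second task is due to Fomin and Villanger~\cite{FV}.

\begin{lemma}\label{lem:cluster}
Suppose every vertex has a positive integer weight less than $s$. With $2s$ maximal matching computations, we can partition the vertices into connected \emph{clusters} of weight less than $2s$, such that no edge joins two \emph{light} clusters. Here a cluster is light if its weight is less than $s$, and \emph{heavy} otherwise.
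\end{lemma}

\begin{proof}
Start with singletons. In each round, find a maximal matching among adjacent light clusters and merge the matched pairs. As long as an edge joins two light clusters, each round merges them or increases their total weight. That total is less than $2s$. \qed
\end{proof}

\begin{lemma}\label{lem:list}
A vertex $v$ lies in at most $(Q+c)^c$ connected sets that have at most $Q$ vertices and fewer than $c$ neighbors. Those consisting of vertices of degree at most $\Delta$ can be listed with $(Q+\Delta+c)^{O(c)}$ work and $(cQ\Delta)^{O(1)}$ depth.
\end{lemma}

\begin{proof}
Grow the set from $v$ by repeatedly taking its first undecided neighbor and either accepting or rejecting it. There are fewer than $Q+c$ decisions, and fewer than $c$ of them are rejections. The positions of the rejections determine the set. We try all choices of positions in parallel. \qed
\end{proof}

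The next lemma improves the unbreakability of a partition to a value that does not depend on the value it started with.

\begin{lemma}\label{lem:refine}
Let $G$ have $n$ vertices and maximum degree at most $\Delta$, and let $r\ge1$. A partition into $Q$-unbreakable classes can be refined into connected $(c\Delta r+c)$-unbreakable classes, separating at most $2c\Delta n/r$ more edges. This takes $n(Q+\Delta+c)^{O(c)}$ expected work and $(cQ\Delta\log n)^{O(1)}$ expected depth.
\end{lemma}

\begin{proof}
Splitting a class into its connected components separates no edge, so assume that each class $K$ is connected. A \emph{candidate} is a connected subset of $K$ with at most $Q$ vertices and fewer than $c$ neighbors in $K$. List the candidates by Lemma~\ref{lem:list}.

We remove vertices from $K$ in phases. A candidate is \emph{active} if more than $r$ of its vertices have not been removed. In each phase, use a maximal independent set to choose a maximal family of active candidates whose unremoved parts are disjoint. Each of these parts is removed and becomes a new class. Every active candidate loses a vertex in each phase, so there are at most $Q$ phases.

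At most $n/r$ parts are removed in total. Charge a newly separated edge to the part containing an end that was removed first. Its other end is a neighbor of the corresponding candidate, so each part is charged at most $c\Delta$ edges.

Consider what remains of $K$. Take a cut, and a sign $\sigma$ carried by all but at most $Q$ vertices of $K$. Each component of the vertices labeled $-\sigma$ in $G[K]$ is a candidate, so it has at most $r$ unremoved vertices. Such a component is either all of $K$ or adjacent to a zero in $K$, so there are at most $c\Delta$ of them. The remainder of $K$ is therefore $(c\Delta r+c)$-unbreakable.

Each new class has at most $Q$ vertices, and we process these classes independently. Keep splitting them into connected components, and apply the following rule while possible. If a part $R$ contains a connected set $D$ with fewer than $c$ neighbors in $R$, and both $D$ and $R\setminus D$ have more than $r$ vertices, split $R$ into these two sets. Lemma~\ref{lem:list} finds such a $D$. Each application separates at most $c\Delta$ edges and lowers $\sum_R\max\{0,|R|/r-1\}$ by one. So there are at most $Q$ applications per class and at most $n/r$ in total.

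Let $R$ be a final part, and take a cut. Deleting the zeros from $G[R]$ leaves at most $c\Delta$ components. If one has more than $r$ vertices, then at most $r$ vertices of $R$ lie outside it. Otherwise $|R|\le c\Delta r+c$. In both cases the required sign exists. Finally, we split all classes into connected components once more. \qed
\end{proof}

\subsection{Contracting and Sampling}

We now prove Lemma~\ref{lem:partition} by recursion on a smaller graph. Deeper calls must separate smaller fractions of their edges, so that the losses have a small sum. This makes them more expensive per vertex, but the graphs shrink quickly enough to pay for it.

Let $j\ge\max\{70,2c\}$. The procedure $\textsc{Partition}(G,j)$ takes a graph of maximum degree at most $j^{11}$ and returns connected $j^{25}$-unbreakable classes. Isolated vertices become classes at once, and the procedure stops if nothing is left. Let $n$ and $m$ count the remaining vertices and edges, so that $n\le2m$. The \emph{weight} of a vertex set is the sum of its degrees.

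\begin{enumerate}
\item Apply Lemma~\ref{lem:cluster} with $s=j^{12}$.
\item A light cluster of weight $w$ with at most $w/j^2$ outgoing edges becomes a class. Every other light cluster independently picks a uniformly random outgoing edge and joins the heavy cluster at its other end. A heavy cluster together with the clusters that joined it is a \emph{cell}.
\item Dissolve each cell of weight more than $j^{16}$ into singleton classes. Contract the other cells and drop loops, obtaining a graph $\Gamma$ on these cells.
\item Sample each edge of $\Gamma$ independently with probability $p=j^{-7}$. Discard every sampled edge that has an end with more than $j^{11}$ sampled edges. Let $\Gamma'$ consist of all vertices of $\Gamma$ and the surviving edges.
\item Call $\textsc{Partition}(\Gamma',j+1)$. Turn each returned class into a class of $G$ by taking the union of its cells.
\item Apply Lemma~\ref{lem:refine} with $\Delta=j^{11}$, $Q=j^{16}(j+1)^{25}$ and $r=j^{13}$.
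\end{enumerate}

The number $n'$ of vertices of $\Gamma$ satisfies
\begin{equation}\label{eq:shrink}
n'\le 2m/j^{12}\le n/j,
\end{equation}
so the recursion terminates.

\begin{lemma}\label{lem:correct}
The classes returned by $\textsc{Partition}(G,j)$ are $j^{25}$-unbreakable.
\end{lemma}

\begin{proof}
Take a cut of $G$. Label a cell $0$ if it contains a zero. Any other cell is connected, so its vertices share a sign, and we give the cell that sign. The cells are disjoint, so this is a cut of $\Gamma'$.

By induction, in each class of $\Gamma'$ all but $(j+1)^{25}$ cells have a common sign. A cell has at most $j^{16}$ vertices, so the classes made in Step~5 are $Q$-unbreakable. The classes made earlier have at most $Q$ vertices. Step~6 therefore applies, and $cj^{24}+c\le j^{25}$. \qed
\end{proof}

\begin{lemma}\label{lem:loss}
$\textsc{Partition}(G,j)$ separates at most $\ell_j m$ edges in expectation, where $\ell_j=(16+4c)/(j-1)$.
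\end{lemma}

\begin{proof}
We use induction along the recursion. The classes made in Step~2 have at most $2m/j^2$ outgoing edges in total. Step~6 separates at most $4cm/j^2$ edges.

For Step~3, fix a vertex $v$ that lies in a cell, and condition on the heavy cluster $C$ of that cell. A different light cluster $Y$ that picks an edge has more than $w(Y)/j^2$ outgoing edges. It therefore adds at most $j^2e(Y,C)$ to the expected weight of the cell, where $e(Y,C)$ counts the edges between $Y$ and $C$. The expected weight of the cell of $v$ is thus at most $3s+2sj^2\le5j^{14}$. By Markov's inequality it is dissolved with probability at most $5/j^2$. So Step~3 separates at most $10m/j^2$ edges in expectation.

Now condition on $\Gamma$, which has maximum degree at most $j^{16}$. For a partition $\pi$ of $\Gamma$ into connected sets, let $X_\pi$ be the number of separated edges, and let $Y_\pi$ be the number of these that are sampled. Such a partition is determined by a rooted forest, so there are at most $M=(j^{16}+1)^{n'}$ of them. For $\theta>0$,
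\[
\E\,e^{\theta(pX_\pi-Y_\pi)}\le \exp\!\big(pX_\pi(e^{-\theta}-1+\theta)\big)\le e^{pm\theta^2/2}.
\]
Summing over $\pi$ and applying Jensen's inequality bounds $\E\max_\pi(pX_\pi-Y_\pi)$ by $(\ln M)/\theta+pm\theta/2$. We optimize $\theta$, and use~\eqref{eq:shrink} and $\ln(j^{16}+1)\le j$, to get
\begin{equation}\label{eq:sample}
\E\max_\pi\,(pX_\pi-Y_\pi)\le\sqrt{2pm\ln M}\le 2pm\sqrt{\frac{\ln(j^{16}+1)}{j^5}}\le\frac{2pm}{j^2}.
\end{equation}

Let $\pi^*$ be the partition returned for $\Gamma'$. Its classes are connected in $\Gamma$, so~\eqref{eq:sample} applies to it even though it depends on the sample. By Markov's inequality, a sampled edge is discarded with probability at most $2pj^{16}/j^{11}=2/j^2$. The graph $\Gamma'$ has at most $pm$ edges in expectation, so induction gives $\E\,Y_{\pi^*}\le(2/j^2+\ell_{j+1})pm$. Hence $\E\,X_{\pi^*}\le(4/j^2+\ell_{j+1})m$.

The total is at most $\big((16+4c)/j^2+\ell_{j+1}\big)m\le\ell_jm$. \qed
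\end{proof}

\begin{proof}[of Lemma~\ref{lem:partition}]
Call $\textsc{Partition}(G,j_0)$ for a constant $j_0\ge\max\{70,2c,\Delta\}$ with $\ell_{j_0}\le\eps$, and let $q=j_0^{25}$. Apart from its recursive call, the call with parameter $j$ takes $j^{O(c)}$ expected work per vertex and $(j\log n)^{O(1)}$ expected depth. By~\eqref{eq:shrink} it has at most $n/2^{j-j_0}$ vertices. The work therefore sums to $O(n)$, and $j\le j_0+\log n+1$ throughout. \qed
\end{proof}

\section{Equivalent Graphs for $c$-Connectivity}\label{sec:equiv}

As in~\cite{KW,SY}, we build an equivalent graph by finding a set of vertices that contains all the separators we need.

\begin{definition}
A \emph{cover} for $(G,W)$ is a set $Z$ with $W\subseteq Z\subseteq V(G)$ and the following property. For every cut of $G$ there is a cut that agrees with it on $W$, has no more zeros, and has all its zeros in $Z$.
\end{definition}

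We use three auxiliary facts, proved in Appendix~\ref{sec:omitted}. The first is a version of the sparse certificates of~\cite{NI,CKT}. The second follows from the theory of important separators~\cite{Marx,CLL}. The third says that small covers exist; it will only be applied to graphs of constant size.

\begin{lemma}\label{lem:forests}
Let $h$ be a constant. In a simple graph with $n$ vertices we can find, in linear expected work and polylogarithmic expected depth, a set $R$ of at most $hn$ edges with the following property. A labeling with $z$ zeros that crosses an edge outside $R$ crosses at least $h-2z$ edges of $R$.
\end{lemma}

\begin{lemma}\label{lem:union}
Let $U$ be a union of connected sets, each of which contains the vertex $a$ and has fewer than $c$ neighbors. Then $|N(U)|\le c4^c$.
\end{lemma}

\begin{lemma}\label{lem:exist}
There is a constant $\gamma$, depending only on $c$, such that every pair $(G,W)$ has a cover of size at most $\gamma|W|$.
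\end{lemma}

With $h=2c$, the edges of Lemma~\ref{lem:forests} form a graph with exactly the same cuts as the original. So we may assume that $G$ is simple and has at most $2cn$ edges. Write $k=|W|$. We will find a cover of expected size at most $n/8+Ck$, where $C$ depends only on $c$. Let $\eps\in(0,1)$ be a constant to be fixed at the end.

\subsection{Vertices of High Degree}\label{sec:hubs}

Lemma~\ref{lem:partition} requires bounded degrees. We cannot split a vertex of high degree into several, since that would destroy the cuts that delete it. We instead set such vertices aside and show that they seldom matter.

Let $1=\Delta_0<\Delta_1<\Delta_2<\cdots$ be a rapidly growing sequence of constants, specified below. The degrees sum to at most $4cn$. So for some $i<\lceil4c/\eps\rceil$, the vertices with degree in $(\Delta_i,\Delta_{i+1}]$ have total degree at most $\eps n$. Call these vertices \emph{medium}, those of smaller degree \emph{low}, and those of larger degree \emph{hubs}.

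Apply Lemma~\ref{lem:partition} to the graph induced by the low vertices. We obtain connected $q$-unbreakable classes, with at most $\eps n/2$ separated edges in expectation. Let $\rho=\lceil(c+1)q/\eps\rceil$.

Within each class, apply Lemma~\ref{lem:cluster} with unit weights and $s=\rho$, and let each light cluster join an adjacent heavy one if there is one. Call the resulting sets \emph{cells}. A cell is connected and has at most $\rho'=2\rho+2\rho^2\Delta_i$ vertices. Either a class is a single cell with fewer than $\rho$ vertices, and we call it \emph{small}, or all of its cells have at least $\rho$ vertices. A cell is adjacent to at most $b=\rho'\Delta_i$ hubs.

Form a simple graph on the hubs by joining two hubs if they are adjacent to a common cell. Apply Lemma~\ref{lem:forests} to it with $h=cb^2+2c$, obtaining a set $R$ of pairs. Call a pair in $R$ \emph{suspect} if fewer than $c$ cells are adjacent to both its members, and call those cells \emph{exceptional}.

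\begin{lemma}\label{lem:pairs}
No cut of $G$ crosses a pair of hubs that are adjacent to a common non-exceptional cell.
\end{lemma}

\begin{proof}
If a cut crosses a pair of hubs, then every cell adjacent to both contains a zero. Fewer than $c$ cells contain a zero. So the cut crosses at most $cb^2$ edges of the hub graph, and any crossed pair in $R$ is suspect. If it crossed an edge of the hub graph outside $R$, it would cross more than $cb^2$ edges by Lemma~\ref{lem:forests}. Thus only suspect pairs are crossed. \qed
\end{proof}

There are at most $4cn/\Delta_{i+1}$ hubs, so the exceptional cells contain at most $\rho'ch\cdot4cn/\Delta_{i+1}$ vertices. The numbers $\rho'$ and $h$ depend only on $c$, $\eps$ and $\Delta_i$. We define $\Delta_{i+1}$ to be large enough that this bound is at most $\eps n$. There are then at most $2\eps n$ vertices that are not low.

For a cell $S$, let $S'$ be the set of its vertices that are adjacent to a hub having at most $q$ neighbors in $S$. Let $A$ be the set of the following low vertices:
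\begin{enumerate}
\item the low vertices of $W$;
\item the low neighbors of medium vertices;
\item the ends of edges that join different classes;
\item the vertices of exceptional cells;
\item the vertices of $S'$, for each cell $S$ with $|S|\ge\rho$ and $|S'|\le(c+1)q$.
\end{enumerate}
Each of the last four items contributes at most $\eps n$ vertices in expectation, so
\begin{equation}\label{eq:A}
\E|A|\le k+4\eps n.
\end{equation}

\begin{lemma}\label{lem:sign}
For every cut of $G$ and every class $K$ there is a sign $\sigma$ such that
\begin{enumerate}
\item[(a)] at most $\rho$ vertices of $K$ have a label other than $\sigma$, and
\item[(b)] every vertex outside $K$ with a neighbor in $K\setminus A$ is a hub whose label is not $-\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices in (b) are hubs by items 2 and 3. A cell that meets $K\setminus A$ is not exceptional, so its adjacent hubs do not carry both signs. If $K$ is small, we can therefore choose $\sigma$ to satisfy (b), and (a) is trivial.

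Otherwise choose $\sigma$ so that at most $q$ vertices of $K$ have a different label. This gives (a). Suppose that a hub $y$ labeled $-\sigma$ is adjacent to a vertex $v\in K\setminus A$, and let $S$ be the cell of $v$. No neighbor of $y$ is labeled $\sigma$, so $y$ has at most $q$ neighbors in $K$. Hence $v\in S'$, and item 5 gives $|S'|>(c+1)q$.

By Lemma~\ref{lem:pairs}, every hub adjacent to $S$ is labeled $0$ or $-\sigma$. At most $cq$ vertices of $S$ are adjacent to a zero hub that has at most $q$ neighbors in $S$. At most $q$ vertices of $S$ are adjacent to a hub labeled $-\sigma$. So $|S'|\le(c+1)q$, a contradiction. \qed
\end{proof}

\subsection{Finding a Cover}

Obtain $G^*$ from $G$ by deleting every edge that joins a vertex of $A$ to a vertex outside its class. Write $N^*$ for neighborhoods in $G^*$. Vertices of a class that are not in $A$ keep all their edges.

For $a\in A$, let $U_a$ be the union of all connected sets $D$ that contain $a$, lie within the class of $a$, and satisfy $|D|\le\rho$ and $|N^*(D)|<c$. By Lemma~\ref{lem:list}, $U_a$ has constant size and can be found in constant time. Order $A$ arbitrarily, and define
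\[
Y=A\cup\bigcup_{a\in A}N^*(U_a),\qquad P_a=U_a\setminus\Big(Y\cup\bigcup_{a'<a}U_{a'}\Big).
\]

The sets $P_a$ may be large compared with $1/\eps$, so we cannot put them into the cover. What saves us is that their neighborhoods are small on average, with a bound that depends only on $c$.

\begin{lemma}\label{lem:border}
We have $N(P_a)\subseteq Y$ for all $a\in A$. Moreover,
\[
|Y|\le(1+c4^c)|A|\qquad\text{and}\qquad\sum_{a\in A}|N(P_a)|\le(1+2c4^c)|A|.
\]
\end{lemma}

\begin{proof}
The bound on $|Y|$ is Lemma~\ref{lem:union} applied in $G^*$. Let $y\in N(P_a)$ be adjacent to $v\in P_a$. Since $v\notin A$, the edge $vy$ is in $G^*$.

If $y\notin U_a$, then $y\in N^*(U_a)\subseteq Y$. Suppose that $y\in U_a$. If $y$ were in $U_{a'}$ for some $a'<a$, then $v$ would be in $U_{a'}$ or in $N^*(U_{a'})$, and both are impossible for $v\in P_a$. So $a$ is the first index with $y\in U_a$, and $y\notin P_a$ forces $y\in Y$. This second case occurs for at most one $a$ per vertex $y$. The sum is therefore at most $\sum_a|N^*(U_a)|+|Y|$. \qed
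\end{proof}

Let $F_a$ be the graph on $P_a\cup N(P_a)$ formed by the edges with an end in $P_a$. It has constant size, so exhaustive search finds a smallest cover $Z_a$ for $(F_a,N(P_a))$. Let $Z$ consist of $Y$, all the sets $Z_a$, and all vertices that are not low.

\begin{lemma}\label{lem:cover}
The set $Z$ is a cover for $(G,W)$. For a suitable $\eps$ we have $\E|Z|\le n/8+Ck$, where $C$ depends only on $c$.
\end{lemma}

\begin{proof}
Every vertex of $W$ is in $A$ or is not low, so $W\subseteq Z$. We modify a given cut in two steps, neither of which changes the label of such a vertex.

For each class $K$, take the sign $\sigma$ of Lemma~\ref{lem:sign}. Consider the components of the vertices labeled $-\sigma$ in $G[K]$, and call one \emph{needed} if it meets $A$. Give the label $\sigma$ to each vertex of $K\setminus A$ that is neither in nor adjacent to a needed component.

This creates no zeros, and we claim that it creates no crossed edge. A vertex of $K$ still labeled $-\sigma$ lies in a needed component, so it is not adjacent to a relabeled vertex. The neighbors of a relabeled vertex outside $K$ are hubs, and their labels are not $-\sigma$.

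Let $D$ be a needed component and $a\in D\cap A$. By Lemma~\ref{lem:sign}, $|D|\le\rho$ and every vertex of $N^*(D)$ is a zero. Hence $D\subseteq U_a$ and $N^*(D)\subseteq U_a\cup N^*(U_a)$. After the first step, every low zero is in $A$ or in such a set $N^*(D)$. It therefore lies in $Y$ or in one of the sets $P_a$.

By Lemma~\ref{lem:border}, the sets $P_a$ are disjoint and no edge joins two of them. In the second step, restrict the cut to each $F_a$. Replace it there by a cut that agrees on $N(P_a)$, has no more zeros, and has all its zeros in $Z_a$. The result is a cut of $G$ with all its zeros in $Z$.

By Lemmas~\ref{lem:exist} and~\ref{lem:border}, $|Z|\le2\eps n+C|A|$, where $C=(1+\gamma)(1+2c4^c)$. Since $C$ does not depend on $\eps$, we may set $\eps=1/(8(4C+2))$ and apply~\eqref{eq:A}. \qed
\end{proof}

Finding $Z$ uses Lemmas~\ref{lem:partition}, \ref{lem:cluster} and~\ref{lem:forests} once each. Everything else is a constant amount of local work per vertex, together with a constant number of groupings by key. So it takes $O(n)$ expected work and polylogarithmic expected depth.

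\subsection{Constructing the Full Equivalent}

\begin{proof}[of Theorem~\ref{thm:static}]
Given a cover $Z$, start from $G[Z]$. For each component $D$ of $G-Z$, choose $\min\{c,|N(D)|\}$ vertices of $N(D)$ and join each of them to all other vertices of $N(D)$. Call the result $H$. Its number of edges is at most $c+1$ times that of $G$.

In a cut of $H$, no set $N(D)$ carries both signs. Indeed, either $N(D)$ is a clique, or one of its $c$ chosen vertices is not a zero. So the cut extends to $G$ without new zeros. Conversely, in a cut of $G$ with all zeros in $Z$, each component $D$ has a single sign, so the cut restricts to a cut of $H$. Since $Z$ is a cover, $H$ is equivalent to $G$ on $W$.

We now repeat the following round: remove parallel edges, apply Lemma~\ref{lem:forests} with $h=2c$, and, if the current number of vertices is at least $8Ck$, find a cover and pass to $H$. Otherwise we stop, with $O(k)$ vertices and edges. By Lemma~\ref{lem:cover}, each round that does not stop divides the number of vertices by at least four in expectation. The expected work is therefore $O(n+m)$, and the expected number of rounds is $O(\log n)$. \qed
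\end{proof}

Together with Lemma~\ref{lem:framework}, this proves Theorem~\ref{thm:main}.

\section{Consequences}\label{sec:cons}

The first consequence is a parallel counterpart of Korhonen's linear-time connectivity test~\cite{Kor}. For fixed $c$, it removes the polylogarithmic factor from the work bound of~\cite{JY}.

\begin{corollary}
For fixed $c$, we can decide whether a graph can be disconnected by deleting fewer than $c$ vertices, or fewer than $c$ edges, in $O(n+m)$ expected work and polylogarithmic expected depth.
\end{corollary}

\begin{proof}
The edge version reduces to the vertex version by the construction in Lemma~\ref{lem:framework}. So we must decide whether some cut uses both signs. By Lemma~\ref{lem:forests}, assume $m\le2cn$.

Fix large constants $\Delta$ and $\rho$. Partition the components of the graph induced by the vertices of degree at most $\Delta$ into cells, as in Section~\ref{sec:hubs}. Each cell has at most $\rho'=2\rho+2\rho^2\Delta$ vertices, and has at least $\rho$ unless it is a whole component. Let $W$ contain all vertices of degree above $\Delta$, and one vertex of every cell with at least $\rho$ vertices.

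Suppose that a cut uses both signs, but one of them does not occur on $W$. Let $D$ be a component of the vertices with that sign. Either $D$ lies in a cell with fewer than $\rho$ vertices, or every cell meeting $D$ contains a zero. So $|D|\le c\rho'$. Lemma~\ref{lem:list} finds every such $D$, and we answer yes if one has $D\cup N(D)\ne V(G)$.

Otherwise, every cut that uses both signs uses both on $W$. If $W$ is empty we answer no. If not, the graph $H$ of Theorem~\ref{thm:static} has a cut with both signs exactly when $G$ does, and we recurse on $H$. As $|W|\le4cn/\Delta+n/\rho$, we can choose the constants so that $H$ has at most $n/2$ vertices. \qed
\end{proof}

The second consequence is sequential. It uses the technique of packing many records into one word~\cite{AH}.

\begin{corollary}\label{cor:words}
There is an absolute constant $C_1$ such that, for every fixed $c$, the problem of Theorem~\ref{thm:main} can be solved in $O(t)$ expected time on a randomized word RAM with words of at least $\log^{C_1}t$ bits.
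\end{corollary}

\begin{proof}
Stop the parallel algorithm if it exceeds its depth bound or twice its bound on expected work. The run then finishes with constant probability, and uses $O(t\log n)$ processors and memory cells. We simulate such runs until one finishes.

Represent processors, cells and memory requests by records of $O(\log t)$ bits. As usual, a PRAM step consists of local computation, a constant number of sorts, and propagation of values along runs of equal addresses. Use bitonic sorting~\cite{Bat} and propagation by doubling. The whole simulation is then a sequence of $\log^{O(1)}t$ rounds. In each round, every record is replaced by a fixed function of itself and of the records at one fixed distance to its left and right. This function has a Boolean circuit of size $\log^{O(1)}t$.

Store the records in consecutive fields of $\log^{O(1)}t$ bits, including scratch space, and use $w=\lfloor\log^{C_1}t\rfloor$ bits of each word. Shifting the array, or evaluating one gate in all fields, takes $O(1)$ shifts and masks per word. Record indices are initialized by doubling, and random bits are taken from random words. The simulation thus takes $(1+t/w)\log^{O(1)}t$ time, with an exponent independent of $C_1$. Packing the input and unpacking the answers take $O(t)$ time. For large enough $C_1$ the total is $O(t)$. \qed
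\end{proof}

\appendix

\section{Omitted Proofs}\label{sec:omitted}

\begin{proof}[of Lemma~\ref{lem:forests}]
We perform $h$ rounds of the parallel scan-first search of~\cite{CKT} on the edges not yet in $R$. In each round, order every component by a preorder of a rooted spanning tree. Each vertex other than a root selects the edge to its earliest neighbor, which precedes it. The selected edges move to $R$.

Suppose that a crossed edge is never selected. In each round, consider the component containing it, and choose a sign $\sigma$ different from the label of its root. Let $y$ be the earliest vertex of the component with a neighbor labeled $\sigma$. The earliest vertex labeled $\sigma$ has an earlier neighbor, so $y$ precedes all vertices labeled $\sigma$. Thus $y$ is not labeled $\sigma$, and each of its neighbors labeled $\sigma$ selects its edge to $y$.

If $y$ is labeled $-\sigma$, this round puts a crossed edge into $R$. If $y$ is a zero, it is left with no neighbor labeled $\sigma$, so the pair $(y,\sigma)$ never arises again. The second case occurs in at most $2z$ rounds. \qed
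\end{proof}

\begin{proof}[of Lemma~\ref{lem:union}]
We use the following bound on important separators~\cite{Marx,CLL}. Let $a$ and $a'$ be non-adjacent vertices. For a set $S$ of other vertices that separates them, let $D(S)$ be the component of $a$ after deleting $S$. There is a family of at most $4^c$ such separators, each of size less than $c$, such that every such separator $S$ of size less than $c$ has $D(S)\subseteq D(S')$ for some $S'$ in the family.

Add a new vertex $a'$ adjacent to exactly the vertices of $N(U)$. Each $y\in N(U)$ is adjacent to one of the connected sets $D$ whose union is $U$. The set $N(D)$ separates $a$ from $a'$, and the component of $a$ is $D$. So $D\subseteq D(S')$ for some $S'$ in the family. The vertex $y$ is adjacent to both $D$ and $a'$, so $y\in S'$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:exist}]
We split along violating cuts, as in~\cite{Chu,Cha}. A linear bound for separators that may delete terminals appears in~\cite{SY}. We first prove a statement of that kind, and then deduce the lemma. Let $d=c^2$, and define a \emph{$d$-cut} like a cut but with fewer than $d$ zeros.

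\medskip\noindent\emph{Claim.} For a graph $F$ and a vertex set $B$, there is a set $Z'\supseteq B$ of size $O(|B|)$ with the following property. Every $d$-cut can be changed into one that has no more zeros, has all its zeros in $Z'$, and on $B$ differs only by turning some labels into $0$.
\medskip

We may assume that $B$ is nonempty and that $F$ has no isolated vertices. We maintain a partition of the edges into \emph{pieces}. Each piece has a \emph{border}, a set of its vertices that includes those in $B$ and those shared with other pieces. Its other vertices are \emph{interior}. Initially there is one piece, with border $B$. A piece is \emph{wide} if its border has more than $2d$ vertices.

For a $d$-cut of a piece, let $n^-,n^0,n^+$ count the border vertices with each label, and let $z$ count the interior zeros. The $d$-cut is \emph{violating} if $z<\min\{n^-,n^+\}$. While a wide piece has a violating $d$-cut, split it into the edges with an end labeled $-$ and the remaining edges. The border of each new piece consists of its old border vertices and its zeros.

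If the old border has size $b$, the new sizes satisfy $b_1\le n^-+n^0+z$ and $b_2\le n^++n^0+z$. Hence $b_1,b_2<b$ and $b_1+b_2\le b+2(d-1)$. Put $\varphi(b)=\max\{1,b-2d+1\}$. Whether two, one or none of the new pieces are wide, these inequalities give $\varphi(b_1)+\varphi(b_2)\le\varphi(b)$. So there are at most $|B|$ final pieces, and each split creates fewer than $d$ border vertices.

Let $Z'$ contain all border vertices. For each piece that is not wide, and each labeling of its border that extends to a $d$-cut of the piece, fix an extension with fewest zeros and add its zeros to $Z'$. Then $|Z'|\le(1+d+d\,3^{2d})|B|$.

Now take a $d$-cut of $F$. It is not violating on any wide piece. So each wide piece has a sign $\sigma$ such that at most $z$ of its border vertices are labeled $-\sigma$. Simultaneously for all wide pieces, turn these border vertices into zeros and label the interior $\sigma$. This crosses no edge and does not increase the number of zeros. Then replace the labeling inside every other piece by the fixed extension of its current border labeling. This proves the claim.

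For the lemma, obtain $F$ from $G$ by replacing each $w\in W$ with $c$ copies, each adjacent to the neighbors of $w$ outside $W$. Let $B$ be the set of copies, and let $Z=W\cup(Z'\setminus B)$.

Take a cut of $G$ with $z_W$ zeros in $W$ and $z$ zeros elsewhere. Giving each copy the label of its original yields a $d$-cut of $F$ with $cz_W+z$ zeros. Apply the claim to it. The copies of zeros remain zeros, so there are at most $z<c$ other zeros. Hence every vertex of $W$ that has a sign has a copy that keeps this sign. The original labels on $W$ and the new labels elsewhere therefore form a cut of $G$. It has at most $z_W+z$ zeros, all in $Z$. \qed
\end{proof}

\end{document}
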